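\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sD}{\mathsf D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\e}{\epsilon}
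\newcommand{\n}{\nabla}
\newcommand{\HN}{\operatorname{HN}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\begin{abstract}
Let $k$ be a commutative ring and $(A,h)$ an essentially smooth curved $k$-algebra. We identify the negative cyclic complex of the second kind of $(A,h)$ with a twisted de Rham complex, and we prove a Chern-Weil formula with integer coefficients for the Chern character of a perfect module. This extends a theorem of Brown and Walker in characteristic $0$. The twisting form is $dh$ plus correction terms. In characteristic $p$, the corrections can be removed in relative dimension at most $2p-2$ and, for odd $p$, after passing to periodic cyclic homology. For every $p$, we give an example in which they cannot be removed.
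\end{abstract}

\title[A Chern-Weil formula over an arbitrary ring]{A Chern-Weil formula for perfect curved modules over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to remove the hypothesis on the characteristic from the Chern-Weil formula for perfect curved modules. We begin by recalling that formula.

An \emph{essentially smooth curved $k$-algebra} is a pair $\cA=(A,h)$. Here $A$ is a commutative $\Z$- or $\Z/2$-graded $k$-algebra, concentrated in even degrees, whose underlying algebra is a localization of a smooth one, and $h\in A$ has degree $2$. A \emph{perfect right $\cA$-module} is a finitely generated graded projective $A$-module $P$ with an endomorphism $\delta$ of degree $1$ such that $\delta^2=-h$. It has a Chern character $ch^{II}_{HN}(P,\delta)$ in the negative cyclic homology of the second kind, $\HN^{II}_0(\cA)$.

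When $k$ is a field of characteristic $0$, there is a Hochschild-Kostant-Rosenberg (HKR) quasi-isomorphism
$$
\e:\HN^{II}(\cA)\to(\Omega_A^\bullet[[u]],\,ud+dh),\qquad a_0[a_1|\cdots|a_n]\mapsto \tfrac1{n!}\,a_0\,da_1\cdots da_n;
$$
see \cite{Ef}. Brown and Walker \cite[Theorem 5.7]{BW} prove that, for any connection $\n$ on $P$,
\begin{equation}\label{BWformula}
\e\circ ch^{II}_{HN}(P,\delta)=\tr\exp(-R),\qquad R=u\n^2+[\n,\delta].
\end{equation}

Chung, Kim and Kim \cite{CKK} extend \eqref{BWformula} to smooth separated schemes and treat actions of finite groups. Choa, Kim and Sreedhar \cite{CKS} study smooth Deligne-Mumford stacks, and Kundu and Sreedhar \cite{KS} prove an HKR theorem for quasi-smooth derived ones. All of these papers work in characteristic $0$. The same arguments apply in characteristic $p$ when $p$ exceeds the dimension (cf.\ \cite[Remark 8.2]{PS}), but beyond that range neither side of \eqref{BWformula} is defined. For Hochschild homology alone, Walker \cite{Wa} obtains a de Rham model in every characteristic. His identification of the Connes operator with the de Rham differential requires $\Q\subseteq k$.

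Our main result makes no assumption on $k$ or on the dimension. By an \emph{HKR map} we mean a $k[[u]]$-linear filtered chain map which induces the classical HKR isomorphism on associated graded complexes (Definition \ref{HKRdef}). Every such map is a quasi-isomorphism.

\begin{introthm}[see Theorem \ref{main} below]\label{A}
Let $k$ be a commutative ring and $\cA=(A,h)$ an essentially smooth curved $k$-algebra. There are a closed form $\omega_h\in\Omega^\bullet_A[u]$, equal to $dh$ plus forms of degrees $3,5,\dots$, and an HKR map
$$
\e:\HN^{II}(\cA)\xrightarrow{\ \simeq\ }(\Omega^\bullet_A[[u]],\,ud+\omega_h)
$$
such that, for every perfect right $\cA$-module $(P,\delta)$ and every connection $\n$ on $P$,
$$
\e\circ ch^{II}_{HN}(P,\delta)=\tr\Exp(\n,\delta).
$$
In coordinates, $\omega_h$ is a universal polynomial with integer coefficients in $u$ and the derivatives of $h$. The element $\Exp(\n,\delta)$ is a universal noncommutative polynomial with integer coefficients in these and in $\delta$, $\n^2$ and their covariant derivatives.
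\end{introthm}

Coordinates exist on an algebra of which $A$ is a retract, and this is enough. The polynomials are computed by a finite recursion. Write $\n=\sum dx_i\n_i$ and $R_i=[dx_i\n_i,\delta]$, and denote partial derivatives of $h$ by subscripts. Then the first terms are
\begin{align*}
\omega_h&=dh-\sum_{i<j<l}h_jh_{il}\,dx_i\,dx_j\,dx_l+\cdots,\\
\Exp(\n,\delta)&=1-\sum_iR_i+\sum_{i<j}R_iR_j-u\n^2+\cdots.
\end{align*}
Modulo $u$ and the derivatives of $h$, the polynomial $\Exp$ is the ordered product $(1-R_1)(1-R_2)\cdots$. This is the shape of the Polishchuk-Vaintrob formula in Hochschild homology \cite{PV}.

It is natural to ask whether $\omega_h$ can be replaced by $dh$. Often it can.

\begin{introthm}[see Section \ref{removing}]\label{B}
Let $\cA=(A,h)$ be as in Theorem \ref{A}.
\begin{enumerate}
\item If $n!$ is invertible in $k$ and $A$ has relative dimension at most $2n$, then Theorem \ref{A} holds with $\omega_h=dh$ and with coefficients in $\Z[1/n!]$. In characteristic $p$, this covers relative dimension at most $2p-2$.
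\item If $k$ is a field of characteristic $p$, $A$ is smooth, and the critical locus of $h$ has dimension at most $2p-2$, then there is an HKR map with target $(\Omega_A^\bullet[[u]],ud+dh)$.
\item If $k$ is an $\Fp$-algebra with $p$ odd, then, in every dimension, the periodic cyclic complex $\HP^{II}(\cA)$ is quasi-isomorphic to $(\Omega_A^\bullet((u)),ud+dh)$.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, the Chern character is the image of $\tr\Exp(\n,\delta)$ under an isomorphism of complexes that does not depend on $(P,\delta)$ or $\n$.
\end{introthm}

In general it cannot. So the literal extension of the Brown-Walker theorem to all ground rings is false, at every prime.

\begin{introthm}[see Theorem \ref{counter} below]\label{C}
For every prime $p$ there are a finite local $\Fp$-algebra $k$, a polynomial ring $A$ in $6p-3$ variables over $k$, and an element $h\in A$, for which there is no HKR map $\HN^{II}(A,h)\to(\Omega^\bullet_A[[u]],ud+dh)$.
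\end{introthm}

\begin{rem}
Three questions remain open. We do not know whether Theorem \ref{C} has an analogue in which $k$ is a field, or whether Theorem \ref{B}(3) holds for $p=2$. The least relative dimension of a counterexample over an $\Fp$-algebra lies between $2p-1$ and $6p-3$, and we have not determined it. Theorem \ref{A} cannot extend to non-affine schemes, even for $h=0$: Antieau, Bhatt and Mathew \cite{ABM} construct smooth projective varieties in characteristic $p$ whose HKR spectral sequence does not degenerate.
\end{rem}

The strategy of extending the HKR map to a category of modules with connections is taken from \cite{BW}. The new step is to construct this extension over $\Z$, which we do using a filtration by winding numbers. That filtration was suggested by Loday's use of descents of permutations in cyclic homology \cite{Lo89}. Theorem \ref{C} uses joins of chessboard complexes, as in the colored Tverberg theorem of \v Zivaljevi\'c and Vre\'cica \cite{ZV}.

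Section \ref{background} contains background. We state and prove the main theorem in Section \ref{mainsection}, postponing its key technical input to Appendix \ref{appA}. Theorem \ref{B} is proved in Section \ref{removing}. Section \ref{examples} contains examples, including Theorem \ref{C}, which relies on a calculation made in Appendix \ref{appB}.

\medskip
\noindent{\bf Notational conventions:}
\begin{itemize}
\item $k$ is a commutative ring and $\Omega^\bullet_A=\Omega^\bullet_{A/k}$. We have $|u|=2$ and $|d|=-1$. Elements of $\Omega^q_A$ are said to have \emph{form degree} $q$.
\item Commutators and traces are graded. Multilinear formulas are written for even arguments and are extended to odd ones by the Koszul rule.
\item $[N]=\{1,\dots,N\}$. For $I=\{i_1<\dots<i_q\}$ we put $dx_I=dx_{i_1}\cdots dx_{i_q}$ and $\partial_I=\partial_{i_1}\cdots\partial_{i_q}$.
\item $\fS_j$ is the symmetric group, and $C_p\subseteq\fS_p$ is the group of cyclic shifts.
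\end{itemize}

\section{Mixed Hochschild complexes and Chern character maps}\label{background}

\subsection{Negative cyclic homology of the second kind}
Let $C_n(A)=A\otimes(\Sigma\overline A)^{\otimes n}$ be the module of normalized Hochschild chains of \emph{length} $n$, where $\overline A=A/k\cdot1$. With the signs of \cite{BW}, put
\begin{align*}
b(a_0[a_1|\cdots|a_n])&=a_0a_1[a_2|\cdots|a_n]+\sum_{j=1}^{n-1}(-1)^ja_0[\cdots|a_ja_{j+1}|\cdots]+(-1)^na_na_0[a_1|\cdots|a_{n-1}],\\
B(a_0[a_1|\cdots|a_n])&=\sum_{j=0}^n(-1)^{nj}\,1[a_j|\cdots|a_n|a_0|\cdots|a_{j-1}],\\
b_0(a_0[a_1|\cdots|a_n])&=\sum_{j=0}^n(-1)^ja_0[a_1|\cdots|a_j|h|a_{j+1}|\cdots|a_n].
\end{align*}
The complexes of the second kind \cite{PP,BW} are
$$
\HN^{II}(\cA)=\Big(\prod_{n\ge0}C_n(A)[[u]],\ \sD=b+uB+b_0\Big),\qquad \HP^{II}(\cA)=\HN^{II}(\cA)[u^{-1}].
$$
The same formulas define $\HN^{II}(\mathcal P,h)$ for a graded $A$-linear category $\mathcal P$. We filter these negative cyclic complexes by length, and $\Omega_A^\bullet[[u]]$ by form degree.

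\begin{lem}\label{filtered}
Let $M$ be a complex which is complete for a filtration $M=F^0\supseteq F^1\supseteq\cdots$ and whose differential sends $F^n$ into $F^{n-1}$. Give $\gr M$ the induced differential $\gr^n\to\gr^{n-1}$. If $\gr M$ is exact, then every cycle in $F^n$ is the boundary of an element of $F^{n+1}$. Consequently, a filtered map of such complexes is a quasi-isomorphism if it induces one on $\gr$.
\end{lem}

\begin{proof}
A cycle in $F^n$ gives a cycle in $\gr^n$. Subtracting the boundary of an element of $F^{n+1}$ therefore moves it into $F^{n+1}$. Iterate, and use completeness. For the last assertion, apply this to the cone.
\end{proof}

On $\gr\HN^{II}(\cA)$ the differential is $b$. The classical HKR theorem says that antisymmetrization is an isomorphism $\Omega^n_A\to H_n(C_\bullet(A),b)$; see \cite[Theorem 3.4.4]{Lo}.

\begin{defn}\label{HKRdef}
Let $\omega\in\Omega_A^\bullet[u]$ be a closed form of degree $1$. An \emph{HKR map} is a $k[[u]]$-linear filtered chain map $\e:\HN^{II}(\cA)\to(\Omega^\bullet_A[[u]],ud+\omega)$ such that $\gr\e$ induces the inverse of antisymmetrization on homology.
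\end{defn}

An HKR map is a quasi-isomorphism by Lemma \ref{filtered}.

\subsection{The Chern character map}
Let $(P,\delta)$ be a perfect right $\cA$-module. Let $\mathcal P$ be the graded category with the two objects $A$ and $P$ and all $A$-linear maps between them. Morita invariance of Hochschild homology and Lemma \ref{filtered} show that
\begin{equation}\label{morita}
\HN^{II}(\cA)\to\HN^{II}(\mathcal P,h)
\end{equation}
is a quasi-isomorphism. Since $\delta^2=-h$, the chain
$$
\gamma_P=\sum_{n\ge0}(-1)^n\,1_P[\underbrace{\delta|\cdots|\delta}_{n}]
$$
is a cycle. We let $ch^{II}_{HN}(P,\delta)\in\HN^{II}_0(\cA)$ be the class corresponding to $\gamma_P$ under \eqref{morita}. Over a field, this is the Chern character of Brown and Walker, by \cite[Proposition 4.11]{BW}.

\section{The main theorem}\label{mainsection}

\subsection{Coordinates, connections, and trace polynomials}

\begin{lem}\label{coordinates}
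There are an evenly graded, essentially smooth $k$-algebra $Q$, homogeneous elements $x_1,\dots,x_N\in Q$ whose differentials form a basis of $\Omega^1_Q$, and maps of graded $k$-algebras $\sigma:A\to Q$ and $\pi:Q\to A$ with $\pi\sigma=\mathrm{id}$.
\end{lem}

\begin{proof}
Choose homogeneous $a_1,\dots,a_N\in A$ whose differentials generate $\Omega^1_A$. The resulting surjection from a graded free module $F$ splits. This gives an isomorphism $F\cong\Omega^1_A\oplus M$ sending the basis to elements $(da_i,m_i)$. Put $Q_0=\operatorname{Sym}_AM$ and $x_i=a_i+m_i$, and let $\pi:Q_0\to A$ be the augmentation. Then $\Omega^1_{Q_0}\cong Q_0\otimes_AF$, and the $dx_i$ become a basis after base change along $\pi$. Their determinant thus has degree $0$ and maps to a unit of $A$. Invert it to obtain $Q$.
\end{proof}

We call these data \emph{coordinates} for $A$. The derivations $\partial_i$ of $Q$ dual to the $dx_i$ commute. A connection on $P$ pulls back along $\sigma$ to a connection $\sum dx_i\n_i$ on $P\otimes_AQ$. Its curvatures $F_{ij}=[\n_i,\n_j]$ are $Q$-linear, and $\partial_i\tr(a)=\tr[\n_i,a]$ for every endomorphism $a$. We now describe the universal expressions that can be built from these operators.

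Let $\Z[h_\alpha:\alpha\in\mathbb N^N]$ be the ring of differential polynomials in $h$, with $\partial_ih_\alpha=h_{\alpha+e_i}$. We identify subsets of $[N]$ with their indicator vectors. Let $\cV$ be the span of the forms
$$
h_{J_1}\cdots h_{J_j}\,dx_I,\qquad I=J_1\sqcup\dots\sqcup J_j\subseteq[N].
$$
It is a dg algebra under $d=\sum dx_i\partial_i$. We call $j$ the \emph{$h$-degree}. We write $\cV_j$ for the part of $h$-degree $j$, and $\cV(I)$ for the group of coefficients of $dx_I$. The dg subalgebra in which all $J_s$ are nonempty is denoted $\cV^+$.

Let $\mathfrak l$ be the free Lie ring on $\n_1,\dots,\n_N$, and let $U$ be the enveloping ring of $[\mathfrak l,\mathfrak l]$. It is the ring of polynomials in the $F_{ij}$ and their covariant derivatives. Put $\n_\alpha a=\operatorname{ad}(\n_1)^{\alpha_1}\cdots\operatorname{ad}(\n_N)^{\alpha_N}a$. By the Poincar\'e-Birkhoff-Witt theorem, the $\n_\alpha a_s$ form a $U$-basis of the free $\mathfrak l$-module on letters $a_0,\dots,a_n$. Hence the smash product $\mathcal T$ of $U$ with the tensor ring of this module is the free product of $U$ with the free ring on the $\n_\alpha a_s$. The Lie ring $\mathfrak l$ acts on $\mathcal T$ by derivations, and $[\mathfrak l,\mathfrak l]$ acts by inner ones. So the $\n_i$ induce commuting operators $\partial_i$ on $\mathcal T/[\mathcal T,\mathcal T]$.

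A \emph{trace polynomial of length $n$} is a $\Z[h_\alpha]$-linear combination of the classes
\begin{equation}\label{word}
\tr(\n_{\alpha_0}a_0\,w_0\,\n_{\alpha_1}a_1\,w_1\cdots\n_{\alpha_n}a_n\,w_n),\qquad w_s\in U,
\end{equation}
in $\mathcal T/[\mathcal T,\mathcal T]$. It is \emph{normalized} if it vanishes on substituting $a_s=1$, for each $s\ge1$. We regard a normalized trace polynomial $\phi$ as a function of $a_0[a_1|\cdots|a_n]$. The composites $\phi b$, $\phi B$ and $\phi b_0$ are then defined by substitution. These three operations commute with the $\partial_i$, and $\phi\sD\sD=0$.

Let $\cF(I)$ be the group of normalized trace polynomials, of all lengths, in whose terms each index of $I$ occurs exactly once, no other index occurs, and $h_\emptyset$ does not occur. Indices on the $h_\alpha$ and inside the $w_s$ are counted. The group $\cF(I)$ is stable under $b$, $B$ and $b_0$; for $b_0$, the terms containing $h_\emptyset$ cancel by normalization. If $\phi\in\cF(I)$ has length $n$ and $h$-degree $j$, we give $u^r\phi\,dx_I$ the \emph{degree}
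$$
2r+2j+n-|I|.
$$
Forms in $\cV[u]$ are graded by the same rule, with $n=0$.

\begin{defn}
A \emph{Chern-Weil pair} over $k$ consists of an element $\e=\sum_I\e_I\,dx_I$ of degree $0$, with $\e_I\in\cF(I)\otimes k[u]$ and $\e_\emptyset=\tr(a_0)$, and a closed form $\omega\in\cV^+\otimes k[u]$ of degree $1$, such that
\begin{equation}\label{pair}
\e\,\sD=(ud+\omega)\,\e .
\end{equation}
\end{defn}

Given a pair, substitute $a_0=1$ and $a_1=\dots=a_n=\delta$ in the length $n$ part of $\e$, omit the symbol $\tr$, multiply by $(-1)^n$, and sum over $n$. We call the result $\Exp(\n,\delta)$. Any universal expression gives a form on $A$: pull back $h$ and the connections along $\sigma$, evaluate in $\Omega^\bullet_Q[u]$, and apply $\pi$. In this way we obtain $\omega_h$ and $\tr\Exp(\n,\delta)$ in $\Omega_A^\bullet[u]$. We also obtain a map $\e$ on $\HN^{II}(\cA)$, using the connection $d$ on $A$.

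\subsection{Statement of the main theorem}

\begin{thm}\label{main}
Let $k$ be a commutative ring and $\cA=(A,h)$ an essentially smooth curved $k$-algebra with coordinates $x_1,\dots,x_N$. There is a Chern-Weil pair over $\Z$, depending only on $N$. For this pair, and for any other pair over $k$, the form $\omega_h$ equals $dh$ modulo $\Omega_A^{\ge3}[u]$, the map
$$
\e:\HN^{II}(\cA)\to(\Omega^\bullet_A[[u]],ud+\omega_h)
$$
is an HKR map, and
$$
\e\circ ch^{II}_{HN}(P,\delta)=\tr\Exp(\n,\delta)\in H_0(\Omega^\bullet_A[[u]],ud+\omega_h)
$$
for every perfect right $\cA$-module $(P,\delta)$ and every connection $\n$ on $P$.
\end{thm}

\begin{rem}
Over $\Q$, the map $\tr_\n$ of \cite[Theorem 5.19]{BW} solves \eqref{pair} with $\omega=dh$. For that solution $\Exp(\n,\delta)=\exp(-R)$, and the conclusion of the theorem is \eqref{BWformula}.
\end{rem}

\subsection{Key technical result}

\begin{thm}\label{existence}
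For every $N$ there is a Chern-Weil pair over $\Z$ in which the length $q$ part of $\e_I$, for $I=\{i_1<\dots<i_q\}$, is $\tr(a_0\,\n_{i_1}a_1\cdots\n_{i_q}a_q)$.
\end{thm}

The proof is given in Appendix \ref{appA}. The following lemma describes the leading terms of an arbitrary pair.

\begin{lem}\label{leading}
Let $I=\{i_1<\dots<i_q\}$. Elements of $\cF(I)$ have length at most $q$. For any Chern-Weil pair, the length $q$ part of $\e_I$ has the form
$$
\sum_{g\in\fS_q}c_g\tr(a_0\,\n_{i_{g(1)}}a_1\cdots\n_{i_{g(q)}}a_q),\qquad\text{with}\quad\sum_g\operatorname{sgn}(g)\,c_g=1,
$$
and the part of $\omega$ of form degree $1$ is $dh$.
\end{lem}

\begin{proof}
Setting $a_s=1$ kills \eqref{word} if $\alpha_s\ne0$, and multiplies $w_{s-1}$ with $w_s$ otherwise. Consider a run of $r$ consecutive undifferentiated letters among $a_1,\dots,a_n$. Normalization places the adjacent $w$'s in the common kernel of the $r$ multiplication maps on $U^{\otimes(r+1)}$. This kernel is the module $U\otimes(U/\Z)^{\otimes r}$ of noncommutative $r$-forms, whose elements use at least $2r$ indices. Therefore $n\le q$, and equality forces each of $a_1,\dots,a_n$ to carry exactly one index.

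Now take $Q=k[x]$ and $h=0$, and let $z$ be the antisymmetrization of $x_{i_1}dx_{i_2}\cdots dx_{i_q}$. Then $bz=0$, and $Bz$ is the antisymmetrization of $dx_I$. In form degree $q$, equation \eqref{pair} applied to $z$ says that the sum $\sum\operatorname{sgn}(g)c_g$ is the same for $I$ as for $I\setminus\{i_1\}$. By induction it is $1$. Finally, $\e_{\{i\}}=\tr(a_0\n_ia_1)$ for degree reasons, so $\e_{\{i\}}\sD=u\,\partial_i\tr(a_0)+h_i\tr(a_0)$. This gives the last assertion.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
A pair over $\Z$ exists by Theorem \ref{existence}. Fix any pair over $k$. Since $\omega$ has degree $1$, its terms have odd form degree, so the assertion about $\omega_h$ follows from Lemma \ref{leading}.

Equip the objects $A$ and $P$ of $\mathcal P$ with the connections $d$ and $\n$. Evaluating $\e$ on cyclically composable morphisms gives
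$$
\e_{\mathcal P}:\HN^{II}(\mathcal P,h)\to(\Omega^\bullet_A[[u]],ud+\omega_h),
$$
which is a chain map by \eqref{pair}. Its composite with \eqref{morita} is $\e$, and it sends $\gamma_P$ to $\tr\Exp(\n,\delta)$. This proves the formula.

By Lemma \ref{leading}, the map $\e$ is filtered, and $\gr\e$ sends the antisymmetrization of $a_0\,da_1\cdots da_n$ to $\pi\sigma(a_0\,da_1\cdots da_n)=a_0\,da_1\cdots da_n$. Hence $\e$ is an HKR map.
\end{proof}

\section{Removing the correction term}\label{removing}

A pair for $N+1$ indices gives a pair for $N$ indices on setting $dx_{N+1}=0$. We may therefore assume that a spare index is available when we need one.

\subsection{Small dimension}
Let $\cW_j$ be the multilinear analogue of $\cV_j$. It has a basis consisting of the forms $h^{(1)}_{J_1}\cdots h^{(j)}_{J_j}dx_I$ with $I=J_1\sqcup\dots\sqcup J_j$, where $h^{(1)},\dots,h^{(j)}$ are independent functions. We view such a form as a \emph{coloring} of $I$ with $j$ colors. The complex $\cV_j$ is the complex of $\fS_j$-coinvariants of $\cW_j$. Moreover, $\cW_j$ is the $N$th tensor power of the split injection $\Z\to\Z^j$ given by the diagonal. So $\cW_j$ is exact in form degrees less than $N$, with any coefficients.

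\begin{lem}\label{poincare}
Let $j\ge1$, and suppose $j!$ is invertible in $k$. Then $\cV_j\otimes k$ is exact in form degrees $q<N$, and $\cV_j^+\otimes k$ is exact in form degrees $j<q<N$.
\end{lem}

\begin{proof}
The first assertion holds because taking coinvariants is exact. For the second, use induction on $j$, noting that $\cV_0^+$ is concentrated in form degree $0$. A closed form in $\cV^+_j\otimes k$ of form degree $q$ can be written as $d(\sum_{a\le a_0}h^a\theta_a)$ with $\theta_a\in\cV^+_{j-a}\otimes k$. If $a_0\ge1$, then $\theta_{a_0}$ is closed, and its form degree $q-1$ exceeds $j-a_0$. So $\theta_{a_0}=d\theta'$ by induction. Subtracting $d(h^{a_0}\theta')$ from the primitive lowers $a_0$.
\end{proof}

Exterior algebras admit the following substitute for the exponential. If $\theta=\sum\theta_Idx_I$ has only terms of positive even form degree, put $g(\theta)=\prod_I(1+\theta_Idx_I)$. This element is invertible, and
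\begin{equation}\label{exp}
d\,g(\theta)=g(\theta)\,d\theta .
\end{equation}

\begin{prop}\label{gauge}
For every $n\ge1$ there is a Chern-Weil pair over $\Z[1/n!]$ with
$$
\omega=dh+\eta+(\text{terms of form degree}>2n+1),
$$
where $\eta$ has form degree $2n+1$ and $h$-degree $n+1$, and does not involve $u$.
\end{prop}

\begin{proof}
Start with the pair of Theorem \ref{existence} for $N+1$ indices. We modify it in form degrees at most $N$, and then discard the spare index.

Suppose the lowest term of $\omega-dh$ has form degree $q\le\min(N,2n+1)$. This term is a sum of closed forms $u^r\eta_j$, with $\eta_j$ of $h$-degree $j\ge1$ and $j+r=(q+1)/2$. It suffices to remove each summand with $j\le n$, while making other changes only in form degrees greater than $q$. By Lemma \ref{poincare}, $\eta_j=d\theta$ with $\theta\in\cV_j^+[1/n!]$.

If $r\ge1$, then \eqref{exp} shows that $(g(u^{r-1}\theta)\e,\ \omega-u^rd\theta)$ is again a pair.

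If $r=0$, each monomial of $\theta$ distributes $2j-2$ indices among $j$ factors. Some factor therefore has just one index. Thus $\theta=\sum_ih_i\theta_i$, where $\theta_i$ is an even form divisible by $dx_i$. We make the substitution $x_i\mapsto x_i-\theta_i$. That is, for $f$ a differential polynomial or a trace polynomial, set
$$
\varphi(f\,dx_I)=\sum_{J}(-1)^{|J|}\Big(\prod_{i\in J}\theta_i\Big)\,\partial_Jf\ \prod_{i\in I}(dx_i-d\theta_i).
$$
Since $\theta_i^2=\theta_i\,d\theta_i=0$, the map $\varphi$ is multiplicative and commutes with $d$. It commutes with precomposition by $\sD$, because the $\partial_i$ do. It preserves degrees and the conditions on indices that define $\cV^+$ and $\cF(I)$. Hence $(\varphi\e,\varphi\omega)$ is a pair. Finally, $\varphi(dh)=d\varphi(h)$, so $\varphi\omega=\omega-d\theta$ modulo form degrees greater than $q$.
\end{proof}

If $A$ has relative dimension at most $2n$, then $\Omega_A^{2n+1}=0$. So Proposition \ref{gauge} and Theorem \ref{main} prove Theorem \ref{B}(1).

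\begin{proof}[Proof of Theorem \ref{B}(2)]
We may assume $\operatorname{Spec}A$ is connected, of dimension $e$. Let $D=ud+dh$. The complex $(\Omega^\bullet_A,dh)$ is a Koszul complex, so by depth sensitivity its cohomology lies in form degrees between $e-(2p-2)$ and $e$. As $k$ is a field, every $k$-linear chain endomorphism of this complex which raises form degree by $q\ge2p-1$ is null-homotopic. By induction on powers of $u$, the same holds for $k[[u]]$-linear chain endomorphisms of $(\Omega_A^\bullet[[u]],D)$.

Use Proposition \ref{gauge} with $n=p-1$. The differential $ud+\omega_h$ has the form $D+f+\cdots$, where $f$ raises form degree by some $q\ge2p-1$ and the omitted terms raise it by more. Then $[D,f]=0$, so $f=[D,G]$ for some $G$ raising form degree by $q-1$. Conjugation by $1+G$ removes $f$. After finitely many such steps the differential is $D$.
\end{proof}

\subsection{Periodic cyclic homology}

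\begin{lem}\label{cartier}
Let $p$ be odd, and let $\eta=\sum\eta_Idx_I\in\cV\otimes\Fp$ be closed of form degree $q$, with $2\le q<N$. Then $\partial_I^{p-1}\eta_I=0$ in $\Fp[h_\alpha]/(h_\alpha:\text{some }\alpha_i\ge p)$ for all $I$.
\end{lem}

\begin{proof}
In this quotient ring, $\partial_i^p=0$. Extend $\eta_I$ to an alternating function $\eta_{\mathbf i}$ of ordered tuples $\mathbf i=(i_1,\dots,i_q)$ with underlying set $I$. Put $c_{\mathbf i}=\partial_I^{p-1}\eta_{\mathbf i}$. For $l\notin I$, let $\tau_r$ be the transposition of $l$ and $i_r$. Closedness says that
\begin{equation}\label{closed}
\partial_l\eta_{\mathbf i}=\sum_r\partial_{i_r}\eta_{\tau_r\mathbf i}.
\end{equation}
Applying $\partial_I^{p-1}$ gives $\partial_lc_{\mathbf i}=0$. The index $l$ does not occur in $c_{\mathbf i}$, so the $h_{\alpha+e_l}$ appearing in $\partial_lc_{\mathbf i}=\sum(\partial c_{\mathbf i}/\partial h_\alpha)h_{\alpha+e_l}$ are new variables. Hence all partial derivatives of $c_{\mathbf i}$ vanish. Each index of $I$ occurs $p$ times in every term of $c_{\mathbf i}$, so $c_{\mathbf i}=f_{\mathbf i}^p$ with $f_{\mathbf i}\in\cV(I)\otimes\Fp$.

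Fix $r$. Let $\kappa$ be the linear map that deletes $l$ from a monomial if $l$ and $i_r$ lie on the same factor, and kills the monomial otherwise. Applying $\kappa$ to \eqref{closed} gives
$$
\eta_{\mathbf i}=\tau_r\eta_{\tau_r\mathbf i}+\sum_{s\ne r}\partial_{i_s}\kappa(\eta_{\tau_s\mathbf i}).
$$
Therefore $\tau_rc_{\mathbf i}=c_{\tau_r\mathbf i}$. Any two entries of $\mathbf i$ can be exchanged by three such moves, each of which swaps an entry with an index outside the current tuple. It follows that every transposition of $I$ negates $c_{\mathbf i}$, and hence negates $f_{\mathbf i}$. But every monomial of $\cV(I)$ is fixed by some transposition. Indeed, either two indices share a factor, or two factors each carry a single index. Since $p$ is odd, $f_{\mathbf i}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
By the Cartier isomorphism \cite[Theorem 7.2]{Ka}, the cohomology of $\Omega_Q^\bullet$ is free over the Frobenius twist of $Q$ on the classes $(\prod_{i\in I}x_i)^{p-1}dx_I$. Since $\partial_i^p=0$ on $Q$, a closed form $\sum\eta_Idx_I$ is thus exact if and only if $\partial_I^{p-1}\eta_I=0$ for all $I$.

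Take an integral pair with a spare index. By Lemma \ref{cartier}, the value of $\omega-dh$ in $\Omega^\bullet_Q[u]$ equals $d\theta$, where $\theta$ has only terms of positive even form degree. By \eqref{exp}, multiplication by $\pi(g(u^{-1}\theta))$ is an isomorphism from $(\Omega_A^\bullet((u)),ud+\omega_h)$ to $(\Omega_A^\bullet((u)),ud+dh)$. Now apply Theorem \ref{main}.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}
The recursion of Appendix \ref{appA} may be started with $\e_{\{i\}}=\tr(a_0\n_ia_1)$ and, for $i<j$,
$$
\e_{\{i,j\}}=\tr(a_0\n_ia_1\n_ja_2)-u\tr(a_0F_{ij}).
$$
For $i<j<l$ one may then take, modulo terms involving curvature,
$$
\e_{\{i,j,l\}}=\tr(a_0\n_ia_1\n_ja_2\n_la_3)+u\tr(\n_ja_0\,\n_{\{i,l\}}a_1)-h_{il}\tr(a_0\n_ja_1).
$$
Substitution in \eqref{pair} gives $\omega_{\{i,j,l\}}=-h_jh_{il}$. These are the terms displayed in the introduction. In particular, in relative dimension $2$ and over any ring, we have $\omega_h=dh$ and
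$$
\e\circ ch^{II}_{HN}(P,\delta)=\tr\Big(1+\sum_{i<j}R_iR_j-u\n^2\Big).
$$
\end{ex}

\begin{ex}
Let $h=0$, and let $A$ be concentrated in degree $0$, with the $\Z$-grading. Then $\omega_h=0$, and $\HN^{II}(\cA)$ is the ordinary negative cyclic complex. Over any $k$, Theorem \ref{main} gives
$$
\HN_q(A)\cong\ker(d:\Omega_A^q\to\Omega_A^{q+1})\times\prod_{r\ge1}H^{q+2r}_{dR}(A/k)\qquad(q\ge0).
$$
The isomorphism depends on coordinates. Compare Antieau's natural filtration \cite{An}.
\end{ex}

Our last example shows that the correction term is needed. Fix a prime $p$ and put $m=2p-1$. Let $k$ be $\Fp[c_{ij}:1\le i,j\le m]$ or its quotient by the ideal generated by the $c_{ij}^2$. Put
$$
A=k[y_1,\dots,y_m,t_1,\dots,t_m,s_1,\dots,s_m],\qquad h=h_0+\sum_jt_j^ps_j,\qquad h_0=\sum_{i,j}c_{ij}y_it_j.
$$
We may use either the $\Z/2$-grading or the $\Z$-grading with $|y_i|=|s_j|=2$ and $|t_j|=0$.

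\begin{thm}\label{counter}
There is no HKR map $\HN^{II}(A,h)\to(\Omega^\bullet_A[[u]],ud+dh)$.
\end{thm}

Take $Q=A$ with its $N=3m$ coordinates. Let $(\e,\omega)$ and $\eta$ be given by Proposition \ref{gauge} with $n=p-1$, reduced modulo $p$. Write $\cW=\cW_p\otimes\Fp$. Let $\Nm:\cV_p\otimes\Fp\to\cW$ be the norm map of $\fS_p$, which sums over all assignments of the $p$ colors to the $p$ factors. Let $\cW_\Delta$ be the quotient of $\cW$ with basis the colorings in which no $s$-variable is colored, and each color is used on at most one $y$-variable and at most one $t$-variable. The following is proved in Appendix \ref{appB}.

\begin{prop}\label{nonzero}
The complex $\cW_\Delta$ is exact in form degrees at most $2p-1$. The image of $\Nm(\eta)$ in $\cW_\Delta$ is not the differential of a $C_p$-invariant element.
\end{prop}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose $\e'$ is such a map, and put $D=ud+dh$.

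\emph{Step 1: $\eta$ is null-homotopic.} We construct a filtered $k[u]$-linear chain map $\lambda:(\Omega_A^\bullet[u],ud+\omega_h)\to\HN^{II}(\cA)$ with $\e\lambda=\mathrm{id}$, by descending induction on form degree. For a monomial $\alpha\in\Omega_A^n$, choose $z\in F^n$ with $\e(z)=\alpha$ whose leading term is a $b$-cycle. Then $\lambda((ud+\omega_h)\alpha)-\sD z$ is a cycle in $F^n\cap\ker\e$. The complex $\gr\ker\e$ is exact, because $\gr\e$ is a surjective quasi-isomorphism. By Lemma \ref{filtered}, this cycle equals $\sD z'$ for some $z'\in F^{n+1}\cap\ker\e$. Set $\lambda(\alpha)=z+z'$.

The map $\e'\lambda$ is the identity plus terms raising form degree, and it intertwines $ud+\omega_h$ with $D$. Its component $G$ raising form degree by $2p-2$ therefore satisfies $[D,G]=\eta(h)$.

The only nonzero derivatives of $h$ of order at least $2$ are the constants $h_{y_it_j}=c_{ij}$. So the monomials of $\eta$ that survive evaluation have one first derivative and $p-1$ such second derivatives. Write $\eta(h)=\sum_x\eta_x\,\partial_xh$ accordingly, where $x$ runs over the variables and the forms $\eta_x$ have constant coefficients. Let $\iota_x$ be contraction with $\partial_x$, so that $[D,\iota_x]=u\partial_x+\partial_xh$. Then $G'=-G-\sum\eta_x\iota_x$ satisfies
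$$
[D,G']=u\sum_x\eta_x\partial_x.
$$

\emph{Step 2: eliminating the $s$-variables.} Let $\cH$ be the top local cohomology of $\Omega^\bullet_{k[y,t]}$ along $(t_1,\dots,t_m)$. It has a $k$-basis of monomial forms in which every $t_j$ has negative exponent. Let $K\subseteq\cH$ be the span of those in which all these exponents are at least $-p$. Put $D_0=ud+dh_0$. Define $\rho:\Omega^\bullet_A[[u]]\to\cH[[u]]$ by
$$
\rho(\alpha\,s^a\,ds_1\cdots ds_m)=\alpha\prod_j(-u)^{a_j}a_j!\,t_j^{-p(a_j+1)}\qquad(\alpha\in\Omega^\bullet_{k[y,t]}),
$$
and let $\rho$ kill the monomials that lack some $ds_j$. The map $\rho$ kills the image of each $ds_j(u\partial_{s_j}+t_j^p)$. It follows that $\rho D=D_0\rho$.

Consider the subcomplex $\Omega^\bullet_{k[y,t]}[u]\otimes\bigwedge(ds_1,\dots,ds_m)$. Since the $t_j^p$ form a regular sequence, $\rho$ restricts to a surjective quasi-isomorphism from this subcomplex onto $K[u]$. Graded by form degree, $K[u]$ is a bounded complex of free $k[u]$-modules. So the restriction has a $k[u]$-linear section $\nu$ which is a chain map.

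Write $\rho G'\nu=T_0+uT_1+\cdots$, with $k$-linear maps $T_r:K\to\cH$. Let $L=\sum\eta_x\partial_x$, summed over the $y$- and $t$-variables only. The $\partial_{s_j}$ vanish on the image of $\nu$, and $L$ commutes with $\rho$. Hence
\begin{equation}\label{T}
[dh_0,T_0]=0,\qquad[d,T_0]+[dh_0,T_1]=L.
\end{equation}

\emph{Step 3: from operators to colorings.} Define two-dimensional $\Fp$-spaces of operators on $\cH$ by
$$
E(y_i)=\langle y_i,\,dy_i\rangle,\qquad E(t_j)=\langle\iota_{t_j},\,\partial_{t_j}\rangle .
$$
In each, the first basis vector has \emph{level} $0$ and the second has level $1$. These operators preserve $K$ and commute with each other in the graded sense. Let $E=k\otimes\bigoplus_xE(x)$. Commutators with $d$ and $dh_0$ define anticommuting differentials $\mathsf d$ and $\mathsf c$ on $E$. Their nonzero values on basis vectors are
$$
\mathsf d(y_i)=dy_i,\quad\mathsf d(\iota_{t_j})=\partial_{t_j},\quad\mathsf c(\iota_{t_j})=\sum_ic_{ij}y_i,\quad\mathsf c(\partial_{t_j})=-\sum_ic_{ij}dy_i.
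$$
The element $v=(t_1\cdots t_m)^{-1}dt_1\cdots dt_m\in K$ is killed by $d$ and by $dh_0$. So the map
$$
\mu:E^{\otimes p}\to K,\qquad e_1\otimes\dots\otimes e_p\mapsto e_1\cdots e_pv,
$$
intertwines $\mathsf d$ with $d$ and $\mathsf c$ with $dh_0$. Give $\cH$ its multigrading by the $2m$ variables, counting $dx$ like $x$. For distinct variables $x_1,\dots,x_p$, the map $\mu$ identifies $k\otimes E(x_1)\otimes\dots\otimes E(x_p)$ with one multigraded piece of $\cH$.

A \emph{strand} $\xi$ is a single variable $y_i$ or $t_j$, or a pair $\{y_i,t_j\}$. A single variable is its own source and target, and has $c^\xi=1$. A pair has source $t_j$, target $y_i$, and $c^\xi=c_{ij}$. The subspace
$$
\cE=\bigoplus_\xi c^\xi\operatorname{Hom}_{\Fp}\big(E(\text{source }\xi),E(\text{target }\xi)\big)\subseteq\operatorname{End}_k(E)
$$
is stable under $[\mathsf d,-]$ and $[\mathsf c,-]$. Let $\cE_p$ be the quotient of $\cE^{\otimes p}$ by the tensors whose strands are not pairwise disjoint.

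A $k$-linear map $S:K\to\cH$ determines an $\fS_p$-invariant element $\widetilde S\in\cE_p$. To obtain its component at $(\xi_1,\dots,\xi_p)$, restrict $S\mu$ to $\bigotimes_aE(\text{source }\xi_a)$, project to the multigraded piece given by the targets, and keep the term with coefficient $c^{\xi_1}\cdots c^{\xi_p}$. We have
\begin{equation}\label{tilde}
\widetilde{[d,S]}=[\mathsf d,\widetilde S],\qquad\widetilde{[dh_0,S]}=[\mathsf c,\widetilde S].
\end{equation}
The first identity holds because $d$ preserves the multigrading. For the second, a summand $c_{ij}\,d(y_it_j)$ of $dh_0$ contributes to a component only when $\{y_i,t_j\}$ is one of its strands. It then acts on that strand alone. Composing with it before or after $S$ gives the component of $\widetilde S$ in which this strand is replaced by $y_i$ or by $t_j$, respectively, composed with $\mathsf c$.

The part of $\cE$ that raises level has a basis given by the commutators with the operators
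\begin{equation}\label{operators}
dy_i\,\partial_{y_i},\qquad dt_j\,\partial_{t_j},\qquad c_{ij}\,dy_i\,dt_j .
\end{equation}
Match these with $h_{y_i}dy_i$, $h_{t_j}dt_j$ and $h_{y_it_j}dy_i\,dt_j$, using color $a$ for the $a$th tensor factor. We have
$$
[dh_0,dy_i\partial_{y_i}]=\sum_jc_{ij}\,dy_i\,dt_j,\qquad[dh_0,dt_j\partial_{t_j}]=-\sum_ic_{ij}\,dy_i\,dt_j.
$$
Hence the part of $\cE_p$ that raises level by $p$, with differential $-[\mathsf c,-]$, is identified $\fS_p$-equivariantly with the subcomplex of $\cW_\Delta$ spanned by the colorings that use every color.

The operator $L$ is obtained from $\eta$ by replacing each factor with the matching operator in \eqref{operators}. These operators kill $v$, act through $\mu$ as derivations, and cannot act twice on the same tensor factor. Therefore $\widetilde L$ is the image of $\Nm(\eta)$ in $\cW_\Delta$.

\emph{Step 4: the contradiction.} On $E^{\otimes p}$ write $\mathsf d=\sum_a\mathsf d_a$, where $\mathsf d_a$ acts on the $a$th factor. Each $\mathsf d_a$ anticommutes with $\mathsf c$. Let $\beta\in\cW_\Delta$ be the component of $[\mathsf d_1,\widetilde T_0]$ that raises level by $p$ and has form degree $2p-1$. By \eqref{T} and \eqref{tilde}, $\beta$ is closed. Since $\widetilde T_0$ and $\widetilde T_1$ are invariant, the same equations give
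$$
\Nm(\eta)=\sum_{g\in C_p}g\beta-d\tau\quad\text{in }\cW_\Delta,
$$
where $\tau$ is a component of $\widetilde T_1$ and is invariant. By the first part of Proposition \ref{nonzero}, $\beta=d\beta'$. So $\Nm(\eta)$ is the differential of the $C_p$-invariant element $\sum g\beta'-\tau$. This contradicts the second part.
\end{proof}

\appendix

\section{Proof of Theorem \ref{existence}}\label{appA}

We solve \eqref{pair} one form degree at a time, inside a subcomplex of $\cF(I)[u]$ whose cohomology consists only of scalar multiples of $\tr(a_0)$. In this appendix, $b$, $B$, $b_0$ and $\sD$ act by precomposition.

Let $\cF^c(I)\subseteq\cF(I)$ be the part that involves curvature, that is, the part in which at least one index occurs in the $w_s$. It is stable under $b$, $B$ and $b_0$, and $\partial_i$ maps it to $\cF^c(I\cup\{i\})$ for $i\notin I$.

\begin{lem}\label{curv}
The complex $(\cF^c(I)[u],\sD)$ is exact.
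\end{lem}

\begin{proof}
Under $b$, the span of the words \eqref{word} is the cochain complex of a cosimplicial abelian group. This group is the levelwise tensor product of two others. The first records the $\alpha_s$, with cofaces given by the Leibniz rule. The second is $U^{\otimes(\bullet+1)}$, with cofaces inserting $1$. The latter is the Amitsur complex of the split injection $\Z\to U$, so its part involving curvature is contractible. By the Eilenberg-Zilber theorem, $\cF^c(I)$ is exact for $b$.

Now $b$ raises length, whereas $B$ and $b_0$ lower it. The part of greatest length in a $\sD$-cycle is thus a $b$-cycle, and it can be removed by subtracting a $\sD$-boundary. The lemma follows by induction on length.
\end{proof}

The quotient $\cF(I)/\cF^c(I)$ has a basis of words
\begin{equation}\label{flatword}
f\cdot\tr(\n_{J_0}a_0\,\n_{J_1}a_1\cdots\n_{J_n}a_n).
\end{equation}
Here $J_1,\dots,J_n$ are nonempty, $I'=J_0\sqcup\dots\sqcup J_n$ is a subset of $I$, and $f$ is a monomial in $\cV^+(I\setminus I')$. We record the trace in \eqref{flatword} as the cyclically ordered partition $(J_0\cup\{0\},J_1,\dots,J_n)$ of $I'\cup\{0\}$.

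Let $\Pi$ be any cyclically ordered partition of a nonempty set of integers $s_1<\dots<s_q$. Place its blocks, in order, at distinct points of an oriented circle of length $1$. Travel forward from the block of $s_1$ to that of $s_2$, and so on, and finally from the block of $s_q$ to that of $s_1$. Each leg is taken to have length in $(0,1]$. The total length is a positive integer, the \emph{winding number} $w(\Pi)$. It has two properties:
\begin{itemize}
\item Inserting an element raises $w$ by $0$ or $1$, since one leg is replaced by two.
\item Splitting a block into two consecutive blocks does not raise $w$. To see this, place the two new blocks very close together.
\end{itemize}

Let $\cG(I)\subseteq\cF(I)[u]$ be spanned by $\cF^c(I)[u]$ and the products of $u^r$ with the words \eqref{flatword} of winding number at most $r+1$. Modulo curvature, our operators act on a word as follows.
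\begin{itemize}
\item $b$ gives a signed sum over all splittings of one block into two.
\item $b_0$ gives a signed sum over all deletions of a block $J$ not containing $0$, with $f$ multiplied by $h_J$.
\item $B$ gives zero unless $\{0\}$ is a block. In that case it gives a signed sum over all ways of moving $0$ into another block.
\item $\partial_i$ inserts $i$ into a block or differentiates $f$.
\end{itemize}
Thus $b$ and $b_0$ do not raise the winding number, while $B$ and $\partial_i$ raise it by at most $1$. It follows that $\cG(I)$ is stable under $\sD$. It also follows that $\cG=\bigoplus_I\cG(I)\,dx_I$ is stable under $ud$ and under multiplication by $\cV^+[u]$.

\begin{lem}\label{key}
The inclusion of $\cV^+(I)[u]\cdot\tr(a_0)$, with zero differential, into $(\cG(I),\sD)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{curv} we may work modulo curvature. The subcomplex in the statement is spanned by the words with $I'=\emptyset$, and we must show that the quotient by it is exact. Filter this quotient by $|I'|$, which removes $b_0$. Then filter by the number of blocks in the induced cyclically ordered partition $\Pi$ of $I'$. Both filtrations are finite. The associated graded complex is a direct sum over the pairs $(f,\Pi)$.

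Fix such a pair, and let $\Pi$ have $l\ge1$ blocks. There are $l$ words, which we call \emph{vertices}, in which $\{0\}$ is a block lying in one of the gaps of $\Pi$. There are $l$ words, which we call \emph{edges}, in which $0$ belongs to a block of $\Pi$. The operator $b$ kills vertices and sends an edge to a signed sum of its two adjacent vertices. The operator $B$ kills edges and sends a vertex to a signed sum of all the edges. This last sum is a $b$-cycle, since $bB+Bb=0$. So, for a suitable choice of signs, these words span the cellular chain complex $C(S^1)$ of a circle, with differential $b$. Moreover, $B$ induces an isomorphism $H_0(S^1)\to H_1(S^1)$.

Put $w=w(\Pi)$. A word has winding number $w$ if $0$ lies strictly inside the leg from the block of $\max I'$ to the block of $\min I'$. Otherwise it has winding number $w+1$. The words of the first kind consist of consecutive gaps and the blocks between them, so they form a nonempty interval $Y$ in our cell complex. The summand indexed by $(f,\Pi)$ is therefore
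$$
u^{w-1}C(Y)\ \oplus\ \bigoplus_{r\ge w}u^rC(S^1).
$$
Its homology for $b$ consists of the groups $u^rH_0(S^1)$ for $r\ge w-1$ and $u^rH_1(S^1)$ for $r\ge w$. The operator $uB$ maps the former isomorphically onto the latter. Hence the summand is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Superscripts denote form degree. Put $\e^0=\tr(a_0)$ and $\omega^0=0$, and let $1\le q\le N$. Suppose that $\e^r\in\cG$ and $\omega^r\in\cV^+[u]$ have been chosen for $r<q$, of degrees $0$ and $1$ respectively. Suppose also that \eqref{pair} holds in form degrees less than $q$, and that $d\omega^r=0$ for $r<q-1$. Set
$$
Z=ud\,\e^{q-1}+\sum_{0<r<q}\omega^r\e^{q-r}\in\cG.
$$
For any odd form $\omega'$ we have $(ud+\omega')^2=u\,d\omega'$. The inductive hypothesis therefore gives
$$
Z\sD=u\,d\omega^{q-1}\cdot\tr(a_0).
$$
The right side is thus a boundary in $\cG$, and so it vanishes by Lemma \ref{key}. Hence $d\omega^{q-1}=0$ and $Z$ is a cycle. By Lemma \ref{key} again,
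$$
Z=\e^q\sD-\omega^q\tr(a_0)
$$
for some $\e^q\in\cG$ of degree $0$ and some $\omega^q\in\cV^+[u]$ of degree $1$. This is \eqref{pair} in form degree $q$. The induction stops at $q=N$, where $d\omega^N=0$ automatically.

Finally, the length $|I|$ part of $\e_I$ involves neither $u$ nor curvature, by Lemma \ref{leading}. Since it lies in $\cG(I)$, its words have winding number $1$. The only such word is $\tr(a_0\n_{i_1}a_1\cdots\n_{i_q}a_q)$, and its coefficient is $1$ by Lemma \ref{leading}.
\end{proof}

\section{Proof of Proposition \ref{nonzero}}\label{appB}

All coefficients in this appendix are in $\Fp$. We have $N=6p-3>2p$, and $\omega=dh+\eta+\cdots$ as in Section \ref{examples}. Superscripts again denote form degree.

For $q\ge1$, the stabilizer in $\fS_p$ of a basis element of $\cW^q$ fixes a color, and so has order prime to $p$. Thus $\cW^q$ is projective and injective over $\fS_p$, and free over $C_p$. The norm identifies its coinvariants with its invariants. The sequence $0\to\Fp\to\cW^1\to\dots\to\cW^N$ is exact. For $G=C_p$ or $\fS_p$, we therefore have
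$$
H^q(\cW_G)=\widehat H^{q-1}(G,\Fp)\qquad(1\le q<N),
$$
where the right side is Tate cohomology. The projection $\cW_{C_p}\to\cW_{\fS_p}=\cV_p$ induces the transfer. Recall that $H^{2p-2}(C_p,\Fp)$ and $H^{2p-2}(\fS_p,\Fp)$ are both one-dimensional. Since $C_p$ has index prime to $p$, restriction and transfer between these two groups are isomorphisms.

\begin{lem}\label{eta}
The form $\eta$ is not exact in $\cV_p$.
\end{lem}

\begin{proof}
Let $C(j)$ be the part of weight $j$ in $t$ of the normalized Hochschild complex of $\Fp[t]$. Its homology for $j>0$ is spanned by $t^j$ and $t^{j-1}dt$. Hence $(C(j)[u^{\pm1}],b+uB)$ is exact for $0<j<p$, and for $j=p$ it has one-dimensional homology in each degree.

Give $\Fp[t]$ the curvature $t$, with $|t|=2$. Starting from $z_0=1$, choose $z_j\in C(j)[u^{\pm1}]$ of degree $0$, for $0<j<p$, with $(b+uB)z_j=-b_0z_{j-1}$. Put $z=\sum_{j<p}z_j$. Then $\sD z=\zeta$, where $\zeta=b_0z_{p-1}$ is a $(b+uB)$-cycle of weight $p$.

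Evaluate $\e$ with $t=h$ and $\n_i=\partial_i$, and put $\phi=\e(z)\in\cV[u^{\pm1}]$. Then
\begin{equation}\label{phi}
(ud+\omega)\phi=\e(\zeta).
\end{equation}
Let $\bar\e$ be the part of $\e$ that involves no coefficients $h_J$. The right side of \eqref{phi} has $h$-degree at least $p$, and its part of $h$-degree $p$ is $\bar\e(\zeta)$.

In form degree $1$, equation \eqref{phi} forces $\phi^0=\sum_{j<p}(-h/u)^j/j!$. So $\bar\e^{\,1}(\zeta)$ is a unit multiple of $h^{p-1}dh$, which is not exact.

In form degree $2p-1$, equation \eqref{phi} shows that $\phi^{2p-2}$ is a $(ud+dh)$-cycle modulo $h$-degree $\ge p$. By Lemma \ref{poincare}, it is then a boundary modulo $h$-degree $\ge p$. Taking the part of $h$-degree $p$ in \eqref{phi}, we find that $\eta$ is cohomologous to $\bar\e^{\,2p-1}(\zeta)$. It remains to show that this last form is not exact. We now set $u=1$.

Consider the normalized Hochschild chains of the free algebra $\Fp\langle t_1,\dots,t_p\rangle$ in which each $t_a$ occurs once, and the $t_a$ appear in their cyclic order. They form a mixed complex of free $\Fp[C_p]$-modules with coinvariants $C(p)$. Its Hochschild homology has basis $t_1\cdots t_p$ and $B(t_1\cdots t_p)$, by the computation for tensor algebras in \cite[Section 3.1]{Lo}. Let $X^q$ be the sum of its terms of length congruent to $q$ modulo $2$. Then $(X,b+B)$ is an exact $2$-periodic complex of free $\Fp[C_p]$-modules. Evaluating $\bar\e$ at $t_a=h^{(a)}$ gives an equivariant chain map $X\to\cW$.

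Put $M=\operatorname{coker}(X^{-1}\to X^0)$, and let $f:M\to\cW^0=\Fp$ be the induced map. For $1\le q<N$, the map $H^q(X_{C_p})\to H^q(\cW_{C_p})$ is identified with
$$
f_*:\widehat H^{q-1}(C_p,M)\to\widehat H^{q-1}(C_p,\Fp).
$$
Both groups are one-dimensional. For $q=1$, we have seen that $\zeta$ has nonzero image, so $\zeta$ represents a nonzero class and $f_*$ is an isomorphism. By the periodicity of Tate cohomology, $f_*$ is also an isomorphism for $q=2p-1$. The element $\zeta$ of $X^{2p-1}_{C_p}=X^1_{C_p}$ thus maps to a nonzero class in $H^{2p-2}(C_p,\Fp)$. The transfer of that class is nonzero, and it is represented by $\bar\e^{\,2p-1}(\zeta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonzero}]
The injective partial colorings of an $m$-element set with $p$ colors form the chessboard complex $\Delta_{m,p}$. It is $(p-2)$-connected when $m\ge2p-1$, by \cite[Theorem 1.1]{BLVZ}. So the join $\Delta_{m,p}*\Delta_{m,p}$ is $(2p-2)$-connected. The complex $\cW_\Delta$ is the augmented cochain complex of this join, graded by the number of vertices. This proves the first assertion.

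Consequently $0\to\Fp\to\cW_\Delta^1\to\dots\to\cW_\Delta^{2p}$ is the beginning of an injective resolution over $C_p$. The map $\cW\to\cW_\Delta$ therefore induces an isomorphism on $H^{2p-1}$ of the $C_p$-invariants, both sides being $H^{2p-2}(C_p,\Fp)$. The class of $\Nm(\eta)$ in this group is the restriction of the class of $\eta$ in $H^{2p-2}(\fS_p,\Fp)$. It is nonzero by Lemma \ref{eta}.
\end{proof}

\end{document}
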